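\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{}[section]
\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\title{A short proof for list-three-coloring graphs with no induced $P_6+rP_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Huang, Spirkl and Zhong proved that for every fixed $r$, the
list-3-coloring problem can be solved in polynomial time for graphs with no
induced $P_6+rP_3$. We give a short proof of their theorem. We show that a
bounded number of guesses turns every instance into either a $P_6$-free
instance or an instance of \textsc{2-Sat}.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, and $[3]=\{1,2,3\}$. A \emph{list assignment} $L$
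for a graph $G$ gives each vertex $v$ a set $L(v)\subseteq[3]$. A
\emph{coloring} of $(G,L)$ chooses a color from each list so that adjacent
vertices get different colors. The \textsc{list-3-coloring problem} is to find
a coloring of $(G,L)$ or report that there is none.

We write $P_t$ for the $t$-vertex path, and $P_6+rP_3$ for the disjoint union
of one $P_6$ and $r$ copies of $P_3$. A graph is \emph{$H$-free} if it has no
induced copy of $H$. The problem is $NP$-hard for $H$-free graphs unless $H$ is
a disjoint union of paths \cite{Holyer,KL}. For every disjoint union of paths
there is a quasi-polynomial algorithm \cite{PPR}, but whether there is always a
polynomial one is open (see \cite{Rz}). Among the known cases is the following.

\begin{theorem}[\cite{P7}]\label{P7}
There is a polynomial-time algorithm for the \textsc{list-3-coloring problem}
on $P_7$-free graphs.
\end{theorem}

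Extending results of \cite{BGPS} and \cite{KMMNPS}, Chudnovsky, Huang, Spirkl
and Zhong proved:

\begin{theorem}[\cite{CHSZ}]\label{main}
For every fixed $r\geq 0$, there is a polynomial-time algorithm for the
\textsc{list-3-coloring problem} on $(P_6+rP_3)$-free graphs.
\end{theorem}

Our purpose is to give a simpler proof of \ref{main}. Short proofs have been
found for the related case of $rP_3$-free graphs (see \cite{GLMN}, which
builds on \cite{CHS,HLS}), but we know of no proof of \ref{main} other than the
original one. We use the same outside results as \cite{CHSZ}: the $P_6$-free
case of \ref{P7}, \textsc{2-Sat}, and a theorem of Ding, Seymour and Winkler on
hypergraphs. We also use Ramsey's theorem. No lemma of \cite{CHSZ} is assumed.

Several ideas do come from \cite{CHSZ}. These are precoloring a ``seed'' whose
non-neighbors form disjoint cliques, building six-vertex paths through the
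seed, and finishing by requiring certain sets to be monochromatic. Our
\ref{packing} and \ref{mixed} are streamlined forms of arguments in their
Sections~2 and~4. (Section numbers refer to the June 2018 version.)

The main saving is in what follows. The proof in \cite{CHSZ} goes on to
contract neighborhoods, and to enumerate and compare four further kinds of
``characteristics'' of a coloring. We replace all of this by two greedy
arguments, \ref{mono} and \ref{hard}. The first shows that, for the vertices
that matter, neighbors with the same list may be assumed to have the same
color. The entire neighborhood of such a vertex can then be precolored with
three guesses, and this is what makes the second argument short. The first
argument is akin to a domination lemma of Hajebi, Li and Spirkl
\cite[Section~2]{HLS}, although it uses a minimum-degree choice where they use
hypergraphs. The second studies the set of vertices that may still receive one
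given color, as is done in \cite{CHS,GLMN}.

Section~\ref{sec:tools} contains the tools, and Section~\ref{sec:seeds} sets up
guesses and seeds. Sections~\ref{sec:mixed}, \ref{sec:mono} and~\ref{sec:hard}
each carry out one reduction. In Section~\ref{sec:complete} we encode what is
left in \textsc{2-Sat} and deduce \ref{main}.

\section{Tools}\label{sec:tools}

Let $G$ be a graph and $X\subseteq V(G)$. We write $G|X$ for the subgraph
induced on $X$, and $N[X]$ for $X$ together with all vertices that have a
neighbor in $X$. For a vertex $v$, its set of neighbors is $N(v)$, and
$N[v]=N(v)\cup\{v\}$. We regard an edge as a set of two vertices. A vertex
outside an edge $e$ is \emph{mixed} on $e$ if it is adjacent to exactly one end
of $e$. Two sets or subgraphs are \emph{anticomplete} if they are disjoint and
no edge joins them. A \emph{$P_t$ in $G$} is always an induced one.

The first tool is the standard reduction to \textsc{2-Sat}.

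\begin{theorem}[see \cite{APT,Edwards}]\label{2sat}
Suppose that every list of $(G,L)$ has size one or two, and that we are given a
set of constraints of the form ``it is not the case that $u$ gets color $i$ and
$v$ gets color $j$''. In polynomial time we can find a coloring of $(G,L)$ that
obeys the constraints, or report that there is none.
\end{theorem}

Indeed, the color of each vertex is a Boolean variable or a constant, and every
edge and every constraint gives clauses of size at most two. Note that
constraints of this form can force all the vertices of a set to get the same
color.

For a hypergraph $H$ with non-empty hyperedges, let $\tau(H)$ be the least size
of a set meeting all hyperedges, and let $\nu(H)$ be the largest number of
pairwise disjoint hyperedges. Let $\lambda(H)$ be the largest $k\geq2$ for which
there are $k$ hyperedges such that every two of them share a vertex lying in
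none of the other $k-2$. If there is no such $k$, let $\lambda(H)=2$.

\begin{theorem}[\cite{DSW}]\label{DSW}
Every hypergraph satisfies
$\tau\leq 11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\nu}^2$.
\end{theorem}

We need it only for the following.

\begin{theorem}\label{packing}
For all $t,m$ there exists $d$ with the following property. Let $G$ be a
3-colorable $P_t$-free graph, let $G|W$ be $P_3$-free, and let $\mathcal E$ be a
set of edges of $G|W$. Then either
\begin{enumerate}
\item some set of at most $d$ vertices meets $N[e]$ for every $e\in\mathcal E$, or
\item there are $e_1,\dots,e_m\in\mathcal E$ such that $N[e_1],\dots,N[e_m]$
are pairwise disjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ have hyperedges $N[e]$ for $e\in\mathcal E$. By \ref{DSW} it is enough
to bound $\lambda(H)$ in terms of $t$. Suppose that $\lambda(H)$ is large. Each
component of $G|W$ is a clique with at most three vertices, and so has at most
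three edges. Hence there are $e_1,\dots,e_k\in\mathcal E$ in different
components of $G|W$, with $k\geq\lambda(H)/3$, and vertices $v_{gh}$ for $g<h$,
such that $v_{gh}\in N[e_l]$ if and only if $l\in\{g,h\}$. No $v_{gh}$ is in
$W$, since it would lie in the components of both $e_g$ and $e_h$.

Take a 3-coloring of $G$. By Ramsey's theorem we may assume that the vertices
$v_{gh}$ with $g<h\leq t$ all have the same color, and so are pairwise
non-adjacent. The subgraph induced on
$e_1\cup\dots\cup e_t\cup\{v_{12},v_{23},\dots,v_{t-1,t}\}$ is connected, and
every path in it from $e_1$ to $e_t$ meets each of $e_1,\dots,e_t$. A shortest
such path is induced and has at least $t$ vertices, a contradiction. This
proves~\ref{packing}.
\end{proof}

\section{Guesses and seeds}\label{sec:seeds}

From now on $r$ is fixed, \emph{bounded} means bounded by a function of $r$,
and the input is $(G,L)$ with $G$ a $(P_6+rP_3)$-free graph. Note that $G$ is
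$P_{4r+6}$-free. By \ref{P7} we may assume that there is a $P_6$ in $G$.

Our algorithm makes a bounded number of \emph{guesses}, each of which is a
vertex, a color, or a yes/no answer. We will show that if $(G,L)$ has a
coloring, then some sequence of guesses leads to a coloring in polynomial time.
This suffices: we try each of the polynomially many sequences, abandon a run
that exceeds the bound on time or on guesses, and check every output.

So let $c$ be a coloring of $(G,L)$. We follow the run in which all guesses
about $c$ are correct. The \emph{color} of $v$ means $c(v)$, and a set is
\emph{monochromatic} if $c$ is constant on it. The graph never changes. The
lists shrink, but always $c(v)\in L(v)$, where $L$ denotes the current lists.

A vertex is \emph{precolored} if its list has size one, \emph{open} otherwise,
and \emph{full} if its list is $[3]$. To \emph{precolor} $v$ is to replace
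$L(v)$ by $\{c(v)\}$, guessing $c(v)$ if necessary. At the start, and after
every change, we apply two rules exhaustively. Both preserve the property
$c(v)\in L(v)$.
\begin{itemize}
\item[(R1)] If $u$ is precolored, delete $c(u)$ from the list of every neighbor
of $u$.
\item[(R2)] If two adjacent vertices have the same list of size two, delete
both its colors from the list of every common neighbor.
\end{itemize}
By (R1), the following holds at all times.

\begin{theorem}\label{update}
If $v$ is an open neighbor of a precolored vertex $u$, then
$L(v)=[3]\setminus\{c(u)\}$. In particular, all neighbors of a full vertex are
open.
\end{theorem}

A \emph{seed} is a set $S$ of precolored vertices such that $G|W$ is
$P_3$-free, where $W=V(G)\setminus N[S]$. Thus every component of $G|W$ is a
clique with at most three vertices, and by \ref{update} every full vertex is in
$W$. A seed remains a seed when precolored vertices are added to it.

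To obtain a seed, take a $P_6$ in $G$, and as long as possible add a $P_3$
anticomplete to everything chosen so far. Fewer than $r$ copies of $P_3$ are
added. We precolor all the chosen vertices, and they form a seed $S$ with
$|S|\leq 3r+3$.

\section{Eliminating mixed vertices}\label{sec:mixed}

This is the only section in which the seed grows.

\begin{theorem}\label{mixed}
With a bounded number of guesses we can arrange that the seed has bounded size
and either
\begin{enumerate}
\item the open vertices induce a $P_6$-free graph, or
\item no open vertex is mixed on an edge of $G|W$.
\end{enumerate}
\end{theorem}

\begin{proof}
For distinct $i,j\in[3]$, let $M_{ij}$ be the set of vertices with list
$\{i,j\}$ that are mixed on an edge of $G|W$. A vertex mixed on such an edge is
not in $W$, and so is not full. Hence the three sets $M_{ij}$ can only shrink as
the seed grows and the lists shrink, and \ref{mixed}.2 holds once they are all
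empty. We treat them one at a time.

Let $m=r+12$. An \emph{$i$-round} for $M_{ij}$ is the following. Let
$\mathcal E$ be the set of edges of $G|W$ on which some vertex of $M_{ij}$ of
color $i$ is mixed. Apply \ref{packing} with $t=4r+6$, and guess which outcome
holds.
\begin{itemize}
\item In the first outcome, guess the bounded set meeting every $N[e]$,
precolor it, and add it to $S$. Now no edge of $\mathcal E$ is contained in
$W$, and so all vertices still in $M_{ij}$ have color $j$. We precolor them with
no further guess, and $M_{ij}$ becomes empty.
\item In the second outcome, there are $e_1,\dots,e_m\in\mathcal E$ with the
sets $N[e_h]$ pairwise disjoint, and vertices $x_1,\dots,x_m\in M_{ij}$ of color
$i$ with $x_h$ mixed on $e_h$. Guess $x_1,\dots,x_m$, precolor them, and add
them to $S$. We say that the round \emph{fails}.
\end{itemize}
Suppose that the round fails. Each set $e_h\cup\{x_h\}$ induces a $P_3$ with end
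$x_h$. These paths are pairwise anticomplete, since the sets $N[e_h]$ are
disjoint and the vertices $x_h$ have the same color.
\begin{equation}\label{twotips}
\longbox{Every $P_6$ in $G$ has a vertex $p$ such that, for some $g\neq h$, the
vertex $p$ is adjacent to $x_g$ and $x_h$, and $p\notin N[e_g]\cup N[e_h]$.}
\end{equation}
Let $R$ be a $P_6$ in $G$. There are at least $r+6$ indices $h$ for which
$N[e_h]$ is disjoint from $R$. For at most $r-1$ of them is $e_h\cup\{x_h\}$
anticomplete to $R$. So for at least seven of them $x_h$ has a neighbor in $R$,
and two of these neighbors coincide. This proves~\eqref{twotips}.

\medskip

We perform an $i$-round and then, if it fails, a $j$-round. It remains to show
that if both fail, then \ref{mixed}.1 holds. Let $e_h,x_h$ come from the
$i$-round, and let $f_h,y_h$ be the corresponding edges and vertices of the
$j$-round. Suppose that there is a $P_6$ all of whose vertices are open after
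both rounds. By \eqref{twotips} for the $j$-round, there are an open vertex $p$
and indices $g\neq h$ such that
\[
T=f_g\cup\{y_g,p,y_h\}\cup f_h
\]
induces a $P_7$, with $p$ adjacent to $y_g$.

No vertex of $T$ has a neighbor in $X=\{x_1,\dots,x_m\}$. Indeed, at the start
of the $j$-round $X$ was a subset of $S$ of color $i$, while $f_g$ and $f_h$
were in $W$, and $y_g,y_h$ had list $\{i,j\}$. Also, $p$ is an open neighbor of
the precolored vertex $y_g$ of color $j$, and so $i\in L(p)$ by \ref{update}.
But $G|T$ contains a $P_6$, contrary to \eqref{twotips} for the $i$-round. This
proves~\ref{mixed}.
\end{proof}

\section{Making the parts monochromatic}\label{sec:mono}

From here on $S$ and $W$ do not change. Let $B_i$ be the set of vertices that
have a neighbor of color $i$ in $S$, and write $N_i(w)=N(w)\cap B_i$.

A vertex is \emph{lonely} if it is full and has no neighbor in $W$. Let $w$ be
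lonely. Every neighbor of $w$ is open and has a neighbor in $S$. By
\ref{update}, the vertices of $N_i(w)$ have list $[3]\setminus\{i\}$, and so
$N_1(w),N_2(w),N_3(w)$ partition $N(w)$. The non-empty sets among these are the
\emph{parts} of $w$. By (R2), each part is a stable set. A vertex may stop being
lonely, but it cannot become lonely, and its parts never change. From
\ref{update} we get:

\begin{theorem}\label{generic}
Let $w$ be lonely and let $u$ be precolored. Then $u\notin N[w]$, and $u$ has no
neighbor in $N_i(w)$ unless $c(u)=i$.
\end{theorem}

Both greedy arguments use the same six-vertex path.

\begin{theorem}\label{path}
Let $w$ be lonely, and let $a,b$ have the same color and lie in different parts
of $w$. Suppose that at some later time $w,a,b$ are precolored, $w'$ is lonely,
and some $s\in S$ is adjacent both to $b$ and to a vertex
$b'\in N(w')\setminus N(w)$. Then $a-w-b-s-b'-w'$ is a $P_6$ in $G$.
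\end{theorem}

\begin{proof}
Let $i=c(s)$. Then $b\in N_i(w)$, $b'\in N_i(w')$ and $a\notin B_i$. So $s$ is
non-adjacent to $a$, and $s$ is non-adjacent to $w,w'$ since they are in $W$. As
$c(a)=c(b)\neq i$, the vertices $a,b$ are non-adjacent to each other, and by
\ref{generic} to $b'$. Finally, $w'$ is non-adjacent to $a,w,b$ by
\ref{generic}, and $b'$ is non-adjacent to $w$ by assumption. This
proves~\ref{path}.
\end{proof}

\begin{theorem}\label{mono}
With a bounded number of guesses we can arrange that, for every lonely vertex
with at least two parts, each of its parts is monochromatic.
\end{theorem}

\begin{proof}
Say that a lonely vertex $w$ is \emph{$k$-split} if it has at least two parts
and $N_k(w)$ is not monochromatic; then $c(w)=k$. No vertex can become
$k$-split, so we may treat $k=1,2,3$ in turn. By symmetry let $k=3$.

We maintain a set $Z\subseteq B_3$ in which every 3-split vertex has at least
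two neighbors. Initially $Z=B_3$. As long as there is a 3-split vertex, we
perform the following step, for $h=1,2,\dots$
\begin{itemize}
\item Choose a 3-split vertex $w_h$ with as few neighbors in $Z$ as possible,
and two distinct vertices $x_h,y_h\in N(w_h)\cap Z$.
\item Choose $b_h\in N(w_h)\setminus B_3$, and $a_h\in N_3(w_h)$ with
$c(a_h)=c(b_h)$. This is possible since $c(b_h)\neq3$ and both colors $1,2$
occur in $N_3(w_h)$. We allow $a_h\in\{x_h,y_h\}$.
\item Guess and precolor $w_h,x_h,y_h,a_h,b_h$, and replace $Z$ by
$Z\setminus N(w_h)$.
\end{itemize}
A vertex that is still 3-split after this step had at least as many neighbors
in the old set $Z$ as $w_h$ had, and it is adjacent to neither $x_h$ nor $y_h$.
So it has at least two neighbors in the new set $Z$, as required.

Suppose that $|S|+1+r$ steps are performed. Then there are $g<h\leq|S|+1$ such
that $b_g$ and $b_h$ have a common neighbor $s\in S$. Note that $c(s)\neq3$.
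Since $c(w_g)=3$ and $b_h\notin B_3$, \ref{generic} applied at the start of step
$h$ shows that $b_h\notin N(w_g)$. By \ref{path},
\[
R=a_g-w_g-b_g-s-b_h-w_h
\]
is a $P_6$. For each of the last $r$ steps $l$, the path $Q_l=x_l-w_l-y_l$ is a
$P_3$, because $N_3(w_l)$ is stable. At the start of step $l$, all vertices of
$R$ and of the earlier paths $Q_{l'}$ are precolored. Those of color $3$ are
vertices $w_{l'}$ with $l'<l$, and these have no neighbor in $Z$, which contains
$x_l$ and $y_l$. So by \ref{generic}, $Q_l$ is anticomplete to $R$ and to the
earlier paths. This gives an induced $P_6+rP_3$, a contradiction.

Hence after at most $|S|+r$ steps no vertex is 3-split. This proves~\ref{mono}.
\end{proof}

\section{Eliminating hard vertices}\label{sec:hard}

A vertex $w$ is \emph{hard} if it is lonely, it has three parts, and $N(w)$ is a
stable set. The algorithm can recognize hard vertices without knowing $c$.

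\begin{theorem}\label{hard}
Once the conclusion of \ref{mono} holds, with a bounded number of guesses we can
arrange that no vertex is hard.
\end{theorem}

\begin{proof}
To \emph{clear} a hard vertex $w$ is to precolor all of $N[w]$. Since the parts
of $w$ are monochromatic, this takes only a bounded number of guesses. All
neighbors of a hard vertex are open, and so:
\begin{equation}\label{disjoint}
\longbox{If hard vertices are cleared one after another, then their closed
neighborhoods are pairwise disjoint.}
\end{equation}

We begin by clearing $3r$ hard vertices one after another; if we run out of hard
vertices, we are done. Each cleared vertex has at least three neighbors, and so
is the middle of a $P_3$ whose ends have the same color. By symmetry we may
assume that this color is $3$ for $r$ of them. Let $V_3$ be the set of vertices
that, at this moment, are open and have $3$ in their list.
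\begin{equation}\label{V3}
\longbox{$G|V_3$ is $P_6$-free.}
\end{equation}
The $r$ paths just found are pairwise anticomplete, by \eqref{disjoint} and
since their ends all have color $3$. They are also anticomplete to $V_3$,
because their ends are precolored $3$ and their middle vertices have no open
neighbors. As $G$ is $(P_6+rP_3)$-free, this proves~\eqref{V3}.

\medskip

Next, as long as there is a hard vertex of color $3$, we perform the following
step, for $h=1,2,\dots$
\begin{itemize}
\item Guess a hard vertex $w_h$ of color $3$, and clear it. Choose
$x_h\in N_1(w_h)$, $y_h\in N_2(w_h)$ and $z_h\in N_3(w_h)$. Thus $c(x_h)=2$ and
$c(y_h)=1$.
\item Now every open neighbor of $y_h$ has list $\{2,3\}$. Guess whether one of
them has color $3$. If so, guess such a neighbor $u_h$ and precolor it. If not,
precolor all of them with color $2$.
\end{itemize}
Let $Q_h$ be the path $x_h-w_h-y_h$. It is induced since $w_h$ was hard. Its
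vertices are in $V_3$, and so is $u_h$ if it exists.
\begin{equation}\label{flock}
\longbox{The paths $Q_h$ are pairwise anticomplete.}
\end{equation}
Let $g<h$. By \eqref{disjoint} and the coloring, $Q_g$ and $Q_h$ are disjoint,
and the only possible edges between them are $x_gy_h$ and $y_gx_h$. If exactly
one is present, then $Q_g$ and $Q_h$ form a $P_6$, contrary to \eqref{V3}.
Suppose that both are present. Then $y_g$ has a neighbor, namely $x_h$, that is
still open after step $g$, and so $u_g$ exists. When $u_g$ was chosen it had
list $\{2,3\}$, and $x_g,w_g$ were precolored with colors $2,3$; so $u_g$ is
adjacent to neither. Since $c(u_g)=3$, \ref{generic} applied at the start of
step $h$ shows that $u_g$ is non-adjacent to $y_h$ and $w_h$. Therefore
\[
u_g-y_g-w_g-x_g-y_h-w_h
\]
is a $P_6$ in $G|V_3$, contrary to \eqref{V3}. This proves~\eqref{flock}.

\medskip

Suppose that $r+|S|+1$ steps are performed. Then there are $g,h$ with $r<g<h$
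such that $z_g$ and $z_h$ have a common neighbor $s\in S$. Note that $c(s)=3$.
Let $a\in\{x_g,y_g\}$ have the same color as $z_g$. By \eqref{disjoint} and
\ref{path},
\[
R=a-w_g-z_g-s-z_h-w_h
\]
is a $P_6$. Let $l\leq r$. Then $Q_l$ is anticomplete to $\{a,w_g,w_h\}$ by
\eqref{flock}, and to $\{s\}$ since no vertex of $Q_l$ is in $B_3$. Moreover,
$z_g$ and $z_h$ are non-adjacent to $w_l$ by \eqref{disjoint}, and to $x_l,y_l$
by \ref{generic}, since $x_l,y_l$ were precolored earlier with colors other than
$3$. So $R,Q_1,\dots,Q_r$ form an induced $P_6+rP_3$, a contradiction.

Hence after at most $r+|S|$ steps no hard vertex has color $3$. We now delete
$3$ from the lists of all hard vertices, after which no vertex is hard. This
proves~\ref{hard}.
\end{proof}

\section{The complete algorithm}\label{sec:complete}

\begin{proof}[Proof of \ref{main}]
As explained in Section~\ref{sec:seeds}, we may assume that $(G,L)$ has a
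coloring $c$ and that we have a seed of bounded size, and we must find a
coloring using a bounded number of guesses.

Apply \ref{mixed}. If \ref{mixed}.1 holds, color the open vertices using
\ref{P7}; by (R1), this coloring is compatible with the precolored vertices. So
we may assume that \ref{mixed}.2 holds. Apply \ref{mono} and then \ref{hard}.
The conclusions \ref{mixed}.2 and \ref{mono} remain true as the lists shrink.

Let $F$ be the set of vertices that are still full. For each $w\in F$ we impose
constraints, as in \ref{2sat}, on vertices outside $F$. They will be obeyed by
$c$, and they will ensure that at most two colors appear on $N(w)$, however the
vertices of $F$ are colored.
\begin{itemize}
\item \emph{$w$ is not lonely.} Let $K$ be the component of $G|W$ containing
$w$, and let $Y=N(w)\setminus K$. The vertices of $Y$ are open and outside $W$,
so by \ref{mixed}.2 they are adjacent to every vertex of $K$. Thus either
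$|K|=3$ and $Y$ is empty, or $|K|=2$ and $Y$ is monochromatic. We require all
vertices of $Y$ to get the same color.

\item \emph{$w$ is lonely and has at most one part.} All neighbors of $w$ have
the same list of size two, and no constraint is needed.

\item \emph{$w$ is lonely and has two parts.} We require the color to be
constant on each part. By \ref{mono}, $c$ obeys this.

\item \emph{$w$ is lonely and has three parts.} Again we require the color to be
constant on each part. Since $w$ is not hard and its parts are stable, we may
assume by symmetry that some $x\in N_1(w)$ is adjacent to some $y\in N_2(w)$.
Let $z\in N_3(w)$. The only ways to give $(x,y,z)$ three different colors from
their lists are $(3,1,2)$ and $(2,3,1)$. We exclude them by forbidding the
colors $(3,2)$ on $(x,z)$ and the colors $(3,1)$ on $(y,z)$. The coloring $c$
obeys this. For if $c(x)=3$, then $c(y)=1$, so $c(w)=2$ and $c(z)=1$; and if
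$c(y)=3$, then $c(x)=2$, so $c(w)=1$ and $c(z)=2$.
\end{itemize}
Every list outside $F$ has size one or two, and $c$ obeys all the constraints.
So by \ref{2sat} we can find a coloring of $G|(V(G)\setminus F)$ from these
lists that obeys the constraints. Now color the vertices of $F$ one at a time.
Each has list $[3]$ and at most two colors on its neighbors, so a color is
always available. This proves~\ref{main}.
\end{proof}

\end{document}
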